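\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\EOL}{\textsc{End-of-Line}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Three-Player Ranking Games with Competitiveness-based Strategies are PPAD-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a discrete contest, each player picks a score from a finite list and pays a cost that increases with the score, and prizes are handed out by rank. Goldberg, Goldberg, Krysta and Ventre gave a fully polynomial-time approximation scheme for the Nash equilibria of these games when the number of players is constant, and asked what the complexity of the problem is. We answer this for every fixed, strictly decreasing sequence of prizes. If the prizes form an arithmetic progression, as they do in any two-player game, then a linear program finds an exact equilibrium. For \emph{every} other such sequence, finding an $\epsilon$-Nash equilibrium with $\epsilon$ given in binary is PPAD-complete. In particular, three players competing for prizes $3$, $1$ and $0$ already give a hard problem, and it is hard even to find their equilibrium payoffs. The proof shows that a three-way tie can compute an absolute value, and that a chain of absolute values can encode a hard fixed-point problem in the plane.
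\end{abstract}

\section{Introduction}

We study the \emph{competitiveness-based ranking games} of Goldberg, Goldberg, Krysta and Ventre~\cite{GGKV}, which we call \emph{contests} for short. Every action of a player has a score and a cost, and higher scores cost more. The players choose simultaneously. The highest score takes the first prize, the next takes the second, and so on, and tied players share their prizes. Everyone pays for the score that he chose.

As an illustration, take three firms that enter a design competition with a first and a second prize. Entries are marked on a finite scale, and it is common knowledge what each firm must spend to reach each mark. We show that predicting how these firms will behave is as hard as finding a Nash equilibrium of an arbitrary game.

\subsection{Motivation}

Nash equilibria of general games are PPAD-complete to compute~\cite{DGP,CDT}. The hard instances have artificial payoff tables, so one may hope that games arising in economics are easier. Contests were put forward in~\cite{GGKV} as a candidate, and there are good reasons for the choice. The actions lie on a line. All players value the prizes in the same way, and the total prize is constant. Once the prizes are fixed, the only data are the order of the scores and one increasing cost function for each player.

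The algorithms of~\cite{GGKV} support this hope. They find exact equilibria when ties are impossible and either there are two players or the prizes are linear in the rank. For any constant number of players they give a fully polynomial-time approximation scheme (FPTAS), whose running time is polynomial in $1/\epsilon$. That paper proves no lower bound. It ends by asking for an exact algorithm for two players with ties, and for a full account of the complexity of these games. With few players, the question is whether the FPTAS is the limit, or whether there is an algorithm that is exact, or at least polynomial in $\log(1/\epsilon)$.

\subsection{Related work}

In economics, scores are usually continuous. Baye et al.~\cite{BKV} describe the equilibria of the all-pay auction. For identical prizes, Siegel gives a formula for the equilibrium payoffs of generic contests~\cite{S09}, and an algorithm that constructs equilibria~\cite{S10}. Unequal prizes have been treated in special cases. Xiao~\cite{X} handles geometric and quadratic prize sequences with ordered marginal costs, and Cohen et al.~\cite{CLLS} handle two prizes when all players but one are alike. Dziubi\'nski and Jahn~\cite{DJ} characterize the equilibria of the discrete two-player all-pay auction.

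The hardness results closest to ours concern richer games. Brandt et al.~\cite{BFHS} prove that three-player ranking games are hard when the ranking is an arbitrary function of the action profile. Anonymous games with few actions are hard~\cite{CDO,Liu}, but there the number of players grows and the payoff functions can be chosen freely. First-price auctions are hard with subjective priors~\cite{FGHLP}, with a tie-breaking rule that is part of the input~\cite{CP}, and with correlated priors~\cite{CCCPS}. Bichler and Ghosh~\cite{BG} recently proved hardness for three-player Colonel Blotto games with common values, where an action is a vector of bids on many battlefields. We know of no earlier hardness result for a single contest with a fixed number of players.

Our proof uses several known ideas. Drawing a graph in the plane is due to Chen and Deng~\cite{CD}, and averaging over shifted sample points comes from~\cite{DGP,CDT}. Lemma~\ref{lem:eol} is a version of Rubinstein's local \EOL{} problem~\cite{R}. Mehta~\cite{M} embeds two-dimensional piecewise-linear fixed-point problems in games that are close to zero-sum, and Deligkas et al.~\cite{DFS} show that circuits of constant width suffice for such problems. Repeated folding goes back at least to Ben-Tal and Nemirovski~\cite{BN}. Chen and Peng~\cite{CP} linearize an auction by making probabilities small. Bounding all regrets through a fully mixed reference strategy is standard for zero-sum games, and is used in~\cite{BG}.

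\subsection{Our Contribution}

We prove a dichotomy (Theorem~\ref{thm:main}). For fixed, strictly decreasing prizes, equilibria can be computed exactly in polynomial time if the prizes are linear in the rank, and the problem is PPAD-complete otherwise. Thus the FPTAS of~\cite{GGKV} cannot be made polynomial in $\log(1/\epsilon)$, even for three players, unless all of PPAD is solvable in polynomial time. Table~\ref{tbl} summarizes the results.

The algorithmic half answers the two-player question of~\cite{GGKV}, but it is a short application of known methods for zero-sum games. Our main contribution is the hardness half. It has two ingredients. The first is that a fixed-point problem in the plane remains hard when the function is computed with a \emph{single} register, by steps of the form $s\mapsto|s+\ell(\lambda)|$ with $\ell$ affine in the input $\lambda$. The second is a contest in which two players choose $\lambda$, and the mixed strategy of the third player carries out the computation.

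\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
\# players & Prizes & Accuracy & Result\\
\hline
$O(1)$ & any & $\epsilon$ in unary & Polynomial~\cite{GGKV}\\
\hline
2 & any & exact & Polynomial (Thm.~\ref{thm:linear})\\
any & linear & exact & Polynomial (Thm.~\ref{thm:linear})\\
\hline
any fixed $d\ge3$ & strictly decreasing, not linear & $\epsilon$ in binary & PPAD-complete (Thm.~\ref{thm:main})\\
3 & one prize, random attendance & $\epsilon$ in binary & PPAD-complete (Cor.~\ref{cor:single})\\
\hline
\end{tabular}
\caption{Computing equilibria of contests. Ties are allowed throughout.}\label{tbl}
\end{table}

\section{Model, notation and some illustrative examples}

\subsection{Definition and Notation}

\begin{definition}[\cite{GGKV}]
A \emph{contest} has $d$ players and prizes $u_1\ge\dots\ge u_d$. Player $i$ has a finite set of scores, and a cost $c_i(j)$ that is strictly increasing in the score $j$. The $k$-th highest score receives $u_k$, and tied players divide equally the prizes for the positions they occupy. A player's payoff is his prize minus his cost.
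\end{definition}

Prizes and costs are rationals written in binary. Only the order of the scores matters, so we take them to be integers. The prizes are \emph{linear} if they form an arithmetic progression.

In a mixed profile $x$, player $i$ chooses $j$ with probability $x_i(j)$, which is $0$ if $j$ is not one of his scores. We put
\[
F_i(j)=\sum_{j'\le j}x_i(j'),\qquad \bar F_i(j)=\tfrac12\big(F_i(j-1)+F_i(j)\big).
\]
Let $W_i(j)$ be the expected prize of player $i$ when he plays $j$ and the others follow $x$. His payoff is then $U_i(j)=W_i(j)-c_i(j)$. Since all prizes are awarded, every profile satisfies
\begin{equation}\label{eq:const}
\sum_i\sum_j x_i(j)W_i(j)=u_1+\dots+u_d.
\end{equation}

\subsection{Exact and approximate Nash equilibria}

Let $v_i$ be the maximum of $U_i(j)$ over the scores of player $i$. The \emph{regret} of score $j$ is $\rho_i(j)=v_i-U_i(j)\ge0$. As in~\cite{GGKV}, $x$ is an \emph{$\epsilon$-Nash equilibrium} if $\rho_i(j)\le\epsilon$ whenever $x_i(j)>0$. It is a Nash equilibrium if this holds with $\epsilon=0$. For a fixed number of players, finding an $\epsilon$-Nash equilibrium with $\epsilon>0$ given in binary is in PPAD~\cite{DGP,EY}.

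The class PPAD is defined by the problem \EOL~\cite{P}. Its input is a pair of Boolean circuits $S_0,P_0$ that map bit strings of a given length to strings of the same length, with $P_0(0)=0\ne S_0(0)$. A solution is a string $a$ with $P_0(S_0(a))\ne a$, or with $S_0(P_0(a))\ne a\ne0$.

\subsection{Some examples}

The following examples are not used in the proofs, but they explain the construction. The first shows how two players can store two real numbers.

\begin{example}\label{ex:store}
Two players compete for a prize of $1$. Both have scores $1,\dots,n$ with $n$ even, and score $j$ costs $j/n$. By moving from $j$ to $j+1$, player 1 raises his expected prize by $(x_2(j)+x_2(j+1))/2$, and likewise for player 2. So the profile $x_i(j)=(1+(-1)^j\lambda_i)/n$ is an equilibrium for every $\lambda\in[-1,1]^2$. See~\cite{DJ} for more on such families.
\end{example}

The second describes informally what a third player adds.

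\begin{example}
Suppose that players 1 and 2 both use score $j$, and that player 3 puts a small probability $z$ on it. He then counts against them with weight $z/2$ at $j$. To keep each other indifferent they adjust their own distributions, and this lowers the payoff of player 3 at $j$. In suitable units his regret there is $y+z/2$, where $y$ depends on what he does at lower scores. In equilibrium $z=0$ if $y\ge0$, and $z=-2y$ if $y<0$. Higher scores feel the whole of $z$, so the number passed on to them is $y+z=|y|$.

If the prizes are not linear, then his payoffs also depend slightly on the numbers $\lambda_1,\lambda_2$ of Example~\ref{ex:store}. In the other direction, his probabilities slightly tilt the preferences of players 1 and 2 between odd and even scores, and so push on $\lambda$.
\end{example}

\section{Algorithms and proofs}

\begin{theorem}\label{thm:main}
Fix $d\ge2$ and rational prizes $u_1>\dots>u_d$. If the prizes are linear, then an exact Nash equilibrium of a contest with these prizes can be found in polynomial time. Otherwise, finding an $\epsilon$-Nash equilibrium, with $\epsilon$ given in binary, is PPAD-complete.
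\end{theorem}

Section~\ref{sec:pre} reduces the second statement to the case of three players, and Section~\ref{sec:linear} proves the first statement. Section~\ref{sec:fold} constructs the hard fixed-point problem, and Section~\ref{sec:three} embeds it in a three-player contest.

\subsection{Preprocessing}\label{sec:pre}

If the prizes are strictly decreasing and not linear, then for some $k$ the gaps $u_k-u_{k+1}$ and $u_{k+1}-u_{k+2}$ are positive and different. Take any three-player contest with prizes $u_k,u_{k+1},u_{k+2}$. Add $k-1$ players whose only score is above all of its scores, and $d-k-2$ players whose only score is below all of them. The three original players face the same game as before. Adding a constant to the prizes changes no regret, and scaling prizes and costs together scales all regrets. So it is enough to prove hardness for three players with prizes
\[
(1,u,0),\qquad 0<u<1,\qquad \eta:=1-2u\ne0.
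\]

Suppose that a player beats his two opponents independently, with probabilities $p$ and $q$. His expected prize is
\[
h(p,q)=u(p+q)+\eta pq .
\]
On $[0,1]^2$ both partial derivatives of $h$ are at least $\min(u,1-u)$. In expectation, sharing prizes is the same as breaking ties by independent uniform draws from $[0,1]$. Hence, if $i'$ and $i''$ are the opponents of $i$,
\begin{align}
W_i(j)&=\int_0^1h\big(F_{i'}(j-1)+s\,x_{i'}(j),\;F_{i''}(j-1)+s\,x_{i''}(j)\big)\,ds\label{eq:int}\\
&=h\big(\bar F_{i'}(j),\bar F_{i''}(j)\big)+\tfrac{\eta}{12}\,x_{i'}(j)x_{i''}(j)\label{eq:mid}\\
&=\tfrac12\big(H_i(j-1)+H_i(j)\big)-\tfrac{\eta}{6}\,x_{i'}(j)x_{i''}(j),\label{eq:trap}
\end{align}
where $H_i(j)=h(F_{i'}(j),F_{i''}(j))$.

\subsection{Exact algorithm for linear prizes}\label{sec:linear}

The next theorem removes the assumption of no ties from the two-player and linear-prize algorithms of~\cite{GGKV}. The games in question are strategically zero-sum~\cite{MV,HR}, and the linear program is essentially that of Cai et al.~\cite{CCDP}.

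\begin{theorem}\label{thm:linear}
An exact Nash equilibrium can be found in polynomial time for contests with linear prizes and any number of players. This includes all two-player contests.
\end{theorem}

\begin{proof}
If consecutive prizes differ by $g$, then $W_i(j)=u_1-g\sum_{i'\ne i}(1-\bar F_{i'}(j))$, which is affine in $x$. Consider the linear program over mixed profiles $x$ and reals $t_1,\dots,t_d$ that minimizes $\sum_it_i+\sum_{i,j}x_i(j)c_i(j)$, subject to $t_i\ge U_i(j)$ for all scores $j$ of all players $i$. By~\eqref{eq:const}, the objective equals
\[
\sum_ku_k+\sum_{i,j}x_i(j)\big(t_i-U_i(j)\big).
\]
The second sum is nonnegative, and it can be made zero exactly when $x$ is a Nash equilibrium. Since an equilibrium exists, every optimal solution is one.
\end{proof}

\subsection{Folding programs}\label{sec:fold}

\begin{definition}
A \emph{folding program} consists of a rational \emph{budget} $Z>0$ and of steps $k=1,\dots,m$. Step $k$ has an affine function
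\[
\ell_k(\lambda)=e_k+a_{k,1}\lambda_1+a_{k,2}\lambda_2,\qquad a_{k,1},a_{k,2}\ge0,
\]
with rational coefficients, and a \emph{weight} $w_k\in\mathbb Q^2$ with at most one nonzero coordinate. A \emph{run} at $\lambda\in[-1,1]^2$ starts from an arbitrary real $y_0$ and sets
\[
y_k=|y_{k-1}|+\ell_k(\lambda)\quad(1\le k\le m),\qquad z_k=|y_k|-y_k\quad(0\le k\le m).
\]
Its \emph{output} is $f=\sum_{k=1}^mz_kw_k$. The point $\lambda$ is \emph{stationary} if some run at $\lambda$ satisfies $|\sum_{k=0}^mz_k-Z|\le1$ and, for $i=1,2$,
\[
f_i>\tfrac1{10}\ \Longrightarrow\ \lambda_i=1,\qquad f_i<-\tfrac1{10}\ \Longrightarrow\ \lambda_i=-1 .
\]
\end{definition}

We call $|y_k|$ the \emph{register} after step $k$. We will show that finding a stationary point is PPAD-hard. Our programs evaluate Boolean formulas rather than circuits, so we begin by putting \EOL{} in a suitable form.

\begin{lemma}\label{lem:eol}
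From an instance of \EOL{} one can construct in polynomial time a loopless directed graph on $\{0,\dots,N-1\}$, where $N\ge2$ is a power of two, with the following properties.
\begin{enumerate}
\item All in-degrees and out-degrees are at most $1$. Vertex $0$ has out-degree $1$ and in-degree $0$.
\item Every other vertex whose two degrees differ yields a solution of the instance in polynomial time.
\item Let $S(a)$ and $P(a)$ be the successor and predecessor of $a$, or $a$ itself when there is none. Each bit of $S(a)$ and $P(a)$ is given by an explicit formula of polynomial size in the bits of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a\to b$ if $S_0(a)=b$ and $P_0(b)=a$. The solutions are the strings with no outgoing arrow and the nonzero strings with no incoming arrow. The string $0$ has no incoming arrow.

Let $X^+(a)$ consist of $a$ followed by the values of all gates, in order of evaluation, when we compute $S_0(a)$ and then $P_0(S_0(a))$. Define $X^-(a)$ in the same way with the two circuits exchanged. Both contain the same number $q$ of gate values. Let $X^\pm_t(a)$ be the result of replacing all but the first $t$ gate values by zeros. We use the paths
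\begin{align*}
&(+,0,X^+_0(a)),\ \dots,\ (+,q,X^+_q(a))&&\text{for all }a,\\
&(-,q,X^-_q(a)),\ \dots,\ (-,0,X^-_0(a)),\ (+,0,X^+_0(a))&&\text{for }a\ne0,
\end{align*}
together with an edge from $(+,q,X^+(a))$ to $(-,q,X^-(b))$ whenever $a\to b$. Encode the triples as bit strings of one length, with $(+,0,X_0^+(0))$ as the zero string. All remaining strings are isolated vertices. Properties 1 and 2 are immediate.

For property 3, split into cases according to the sign and $t$. A string encodes a vertex on a path if each recorded gate value agrees with the inputs of that gate, the remaining values are zero, and $a\ne0$ in the case of a minus sign. This is a small formula. An edge on a path writes or erases one gate value. Finally, the relation $a\to b$ can be read from either $X^+(a)$ or $X^-(b)$ by comparing bits, and when it holds each of these strings consists of bits of the other.
\end{proof}

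Next we turn the graph into a vector field. Extend $S$ and $P$ by the identity to $\{0,\dots,2N-1\}$, and tile $[0,2N]^2$ by the squares $Q(a,b)=[a,a+1]\times[b,b+1]$. Call $Q(a,a)$ \emph{terminal} if $a\ne0$ and the two degrees of $a$ differ. Divide each square into \emph{cells} of side $1/G$, where $G=2^{10}$. A cell is named by the binary digits of its lower-left corner.

\begin{lemma}\label{lem:field}
There is a field $\phi$ of unit vectors on the union of the non-terminal squares such that:
\begin{enumerate}
\item $\|\phi(p)-\phi(p')\|_2\le4\pi\|p-p'\|_\infty$ if the segment from $p$ to $p'$ meets no terminal square.
\item No point $p\in[0,N]^2$ of its domain satisfies, for both $i=1,2$, the implications
\[
\phi_i(p)>\tfrac15\ \Longrightarrow\ p_i=N,\qquad\phi_i(p)<-\tfrac15\ \Longrightarrow\ p_i=0.
\]
\item For a cell, let $\chi_i$ be the value of $\phi_i$ at its center rounded to the nearest multiple of $1/100$, or $0$ if the cell is in a terminal square. For each $\nu$, the statement $\chi_i\neq\nu$ is given by an explicit formula of polynomial size in the name of the cell.
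\end{enumerate}
\end{lemma}

\begin{proof}
For each edge of the graph, from $b$ to $a$ say, send a unit of flow horizontally from $Q(b,b)$ to $Q(a,b)$ and then vertically to $Q(a,a)$. The rightward flow through the left side of $Q(a,b)$, and the upward flow through its bottom side, are
\[
R(a,b)=[a\le S(b)]-[a\le b],\qquad T(a,b)=[b\le a]-[b\le P(a)],
\]
where brackets denote indicators. The net flow out of $Q(a,b)$ is $[b=P(a)]-[a=S(b)]$. This is zero if $a\ne b$, and it is the out-degree minus the in-degree if $a=b$. Now redefine $R(0,0)=T(0,0)=\frac12$. Flow is then conserved in exactly the non-terminal squares.

On each non-terminal square, let $\psi$ be the following bilinear function. At the lower-left corner it is $0$, except that it is $\frac12$ at the origin. Along a horizontal side, from left to right, it increases by the upward flow through that side. Along a vertical side, from bottom to top, it decreases by the rightward flow through that side. These conditions are consistent because flow is conserved. The value at every corner other than the origin is an integer, so where two squares meet their functions differ by an integer. Let $\phi(p)$ be the unit vector at angle $5\pi/4+2\pi\psi(p)$. It is well defined and continuous. Both partial derivatives of $\psi$ lie in $[-1,1]$, which gives property 1.

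Suppose that $p$ satisfies the implications in property 2. Since $\phi(p)$ is a unit vector, $p$ is on the boundary of $[0,N]^2$. No flow crosses this boundary outside $Q(0,0)$. So if $p\notin Q(0,0)$ then $\phi(p)=-(1,1)/\sqrt2$, and the implications give $p=0$, a contradiction. Hence $p$ is on the left or bottom side of $Q(0,0)$, and as $p_i\ne N$ we have $\phi_1(p),\phi_2(p)\le\frac15$. On the left side the angle lies in $[5\pi/4,9\pi/4]$, so $\phi_1(p)\ge-1/\sqrt2$. This forces $\phi_2(p)\le-1/\sqrt2$, and therefore $p=0$. On the bottom side the angle lies in $[\pi/4,5\pi/4]$ modulo $2\pi$, and the same argument with the coordinates exchanged gives $p=0$. But $\phi(0)=(1,1)/\sqrt2$, a contradiction.

Finally, $\chi_i$ is determined by the position of the cell in its square and by the four flows through the sides of that square. The position has $20$ bits, and the flows are determined by a constant number of comparisons among $0,a,b,S(b),P(a)$. Property 3 follows from Lemma~\ref{lem:eol}.
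\end{proof}

We now evaluate formulas with one register. It is convenient to allow two kinds of operation on a register $s\ge0$. A \emph{fold by $\ell$} replaces $s$ by $|s+\ell(\lambda)|$, where $\ell$ is as in the definition of a folding program. A \emph{clip by $c\ge0$} replaces $s$ by $\max(s-c,0)$. A \emph{routine} is a sequence of these operations. Its \emph{length} is the sum of $\max_\lambda|\ell(\lambda)|$ over its folds and of $c$ over its clips. A routine changes the register by at most its length. If we \emph{scale} all its $\ell$ and $c$ by a positive factor, then its result from register $0$ is scaled by that factor.

Put $M=2^{15}$. For $\lambda\in[-1,1]^2$, define a point of $[0,N]^2$ and $M$ \emph{samples} near it by
\[
p(\lambda)=\tfrac N2(\lambda_1+1,\lambda_2+1),\qquad p^r(\lambda)=p(\lambda)+\tfrac{r}{MG}(1,1)\quad(0\le r<M).
\]
A sample is \emph{good} if both its coordinates are at distance at least $1/(2MG)$ from all multiples of $1/G$. Each coordinate fails this condition for at most one $r$, so at most two samples are not good.

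\begin{lemma}\label{lem:test}
Given $r$ and a formula $\Phi$ in the name of a cell, one can construct in polynomial time a routine of length at most $1$ and a rational \emph{margin} $\gamma\in(0,1]$ with the following property. Whenever $p^r(\lambda)$ is good, the routine takes register $0$ to $0$ if $\Phi$ is false for the cell containing $p^r(\lambda)$, and to at least $\gamma$ if $\Phi$ is true.
\end{lemma}

\begin{proof}
We may assume that $\Phi$ uses only $\neg$ and $\vee$, and we proceed by induction.

A variable is a binary digit of $t=p^r_i(\lambda)/(2N)\in[0,1)$, and $t$ is an increasing affine function of $\lambda_i$. Let the digit have place value $\omega/2$. It equals $1$ if $\dist(t-\omega/4,\omega\mathbb Z)>\omega/4$, and $0$ if this distance is less than $\omega/4$. For a good sample the distance differs from $\omega/4$ by at least $\mu=1/(4NMG)$. Fold by $t+\omega/4$, which puts the register in $[0,2]$. Then fold by $-1,-\frac12,\dots,-\omega$. These folds preserve the distance to $\omega\mathbb Z$ and leave the register in $[0,\omega]$. A further fold by $-\omega/2$ gives
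\[
\omega/2-\dist(t+\omega/4,\omega\mathbb Z)=\dist(t-\omega/4,\omega\mathbb Z).
\]
Finally clip by $\omega/4$. The length is at most $4$, so scaling by $\frac14$ gives a routine with margin $\mu/4$.

For $\neg\Phi$, run the routine for $\Phi$, whose result is $0$ or lies in $[\gamma,1]$. Then fold by $-1$ and clip by $1-\gamma$. The result is $\gamma$ in the first case and $0$ in the second. Scaling by $\frac13$ gives margin $\gamma/3$.

For $\Phi_1\vee\Phi_2$ with margins $\gamma_1,\gamma_2$, run the first routine scaled by $\frac12$ and then the second scaled by $\gamma_1/4$. If $\Phi_1$ is true, the register reaches at least $\gamma_1/2$ and afterwards drops by at most $\gamma_1/4$. If $\Phi_1$ is false, the second routine starts from $0$. So $\gamma_1\gamma_2/4$ is a margin.

The final margin is a product of at most one factor per node of the formula, so all the numbers have polynomially many bits.
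\end{proof}

\begin{proposition}\label{prop:fold}
From an instance of \EOL{} one can construct in polynomial time a folding program such that, for every stationary $\lambda$, the point $p(\lambda)$ is within $\ell_\infty$-distance $1$ of a terminal square. In particular, any stationary point yields a solution of the instance in polynomial time.
\end{proposition}

\begin{proof}
For each sample index $r$, each $i\in\{1,2\}$ and each multiple $\nu$ of $1/100$ in $[-1,1]$, form the following \emph{block}.
\begin{enumerate}
\item Run the routine of Lemma~\ref{lem:test} for $r$ and the formula $\chi_i\ne\nu$. Let $\gamma$ be its margin.
\item Fold by $-\gamma$, and give this step the weight $\nu/(2\gamma M)$ in coordinate $i$.
\item Clip by $1$.
\end{enumerate}
All other weights are zero. Suppose the block starts from register $0$. After part 1 the register is some $s\in[0,1]$. In part 2 we have $z=2\max(\gamma-s,0)$, and part 3 restores the register to $0$. So the block contributes at most $|\nu|/M$ in absolute value to $f_i$. If the sample is good, it contributes $\nu/M$ when $\chi_i=\nu$ and $0$ otherwise.

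Concatenate the blocks, let $\Lambda$ be their total length, and put $Z=2\Lambda+2$. Precede them by a clip by $Z$. Suppose that $|y_0|\le Z$, so that every block starts from $0$, and that $p=p(\lambda)$ is at distance more than $1$ from all terminal squares. The cell of a good sample has its center within $1.5/G$ of $p$. By Lemma~\ref{lem:field}, this cell has $|\chi_i-\phi_i(p)|\le6\pi/G+0.005<0.03$. A sample that is not good contributes at most $\sum_\nu|\nu|/M=101/M$ in absolute value. Therefore
\[
|f_i-\phi_i(p)|\le0.03+2\cdot102/M<0.04.
\]

To obtain a folding program, replace each clip by $c$ with folds by $-c/2,-c/4,\dots,-c/2^J$. These folds take $s\ge c$ to $s-c+c/2^J$, and they take $s\in[0,c]$ into $[0,c/2^J]$. So they imitate the clip to within $c/2^J$, and they do not increase the length. Every operation is $1$-Lipschitz in the register, so the errors only add up. A polynomially large $J$ therefore changes each $f_i$ by at most $0.01$.

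Now let $\lambda$ be stationary, and consider a run that witnesses this. If $y_0<-Z$ then $z_0>2Z>Z+1$. If $y_0>Z$ then $z_k=0$ up to the end of the first clip. Since $z_k\le2|\ell_k(\lambda)|$ for all $k\ge1$, this gives $\sum_kz_k\le2\Lambda=Z-2$. Both cases violate the budget, so $|y_0|\le Z$. If $p(\lambda)$ were at distance more than $1$ from all terminal squares, we would have $|f_i-\phi_i(p(\lambda))|<0.05$ for $i=1,2$. Stationarity would then contradict property 2 of Lemma~\ref{lem:field}. A terminal square is found by inspecting the constantly many squares near $p(\lambda)$.
\end{proof}

\subsection{Three players with nonlinear prizes}\label{sec:three}

\begin{theorem}\label{thm:three}
Let $u\in(0,1)$ be rational with $u\ne\frac12$. It is PPAD-hard to find an $\epsilon$-Nash equilibrium of a three-player contest with prizes $(1,u,0)$, where $\epsilon$ is given in binary.
\end{theorem}

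\subsubsection{The construction}

Take the program of Proposition~\ref{prop:fold}, and set $\ell_0=0$ and $w_0=0$. Let $C\ge2$ be an integer that bounds $m$, $N$, $Z$, $1/u$, $1/(1-u)$, $1/|\eta|$ and the absolute values of all coefficients and weights. It has polynomially many bits.

\emph{In this section, $O(X)$ denotes a quantity of absolute value at most $C^bX$, where $b$ is an absolute constant.} The parameter $\tau$ below does not affect $b$. We take $\tau=C^{-b_0}$, where the absolute constant $b_0$ is large enough that each of the finitely many $O(\tau)$ estimates below is as small as required. Put
\[
\theta=\tau^5,\qquad\sigma=\tau^6,\qquad\epsilon=\tau^{12},\qquad K=\frac{u}{1-u}.
\]
The input $\lambda$ will be stored in probabilities of order $\theta$, and the run in probabilities of order $\sigma$.

\paragraph{Scores.}
Let $n=4m+6$. The scores $-1,0$ are \emph{low}, the scores $1,\dots,n$ are \emph{middle}, and $n+1,n+2$ are \emph{high}. For $0\le k\le m$, define the \emph{gate} $g_k$ to be $4k+6$ if $w_k$ has a negative coordinate, and $4k+5$ otherwise. Thus
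\begin{equation}\label{eq:parity}
w_{k,i}=-(-1)^{g_k}|w_{k,i}|\qquad(i=1,2).
\end{equation}
Player 1 has all the scores. Player 2 has the middle and high scores. Player 3 has the low scores and the gates.

\paragraph{A reference profile.}
We define the costs through a profile $x^*$. For $i\in\{1,2\}$ write $i'=3-i$. On the middle scores, let
\[
x_i^*(j)=\begin{cases}
2\theta&\text{if }j\in\{1,2\},\\
\tau^3+\tau\,(K/|\eta|)\,a_{k,i'}&\text{if }j=4k+3,\\
\tau^3+\tau^2\,|w_{k,i'}|&\text{if }j=g_k,\\
\tau^3&\text{otherwise.}
\end{cases}
\]
These probabilities sum to $O(\tau)$. Player 1 puts $\frac14$ on each low score. Players 1 and 2 each split their remaining probability equally between the high scores. Player 3 puts $\sigma Z$ on $g_0$ and nothing on the other gates, and splits the rest equally between the low scores. So each player gives probability at least $\frac15$ to each low or high score that he has. A star on any quantity refers to the profile $x^*$.

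\paragraph{Costs.}
Let $c_i(j)=W_i^*(j)+\kappa_i(j)$, where $\kappa_i(j)=0$ except that
\[
\kappa_3(g_0)=-\tfrac12K\sigma Z,\qquad\kappa_3(g_k)=K\sigma\,(e_1+\dots+e_k)\quad(k\ge1).
\]
At each score of each player, some opponent has reference probability at least $\theta$. By~\eqref{eq:int}, the values $W_i^*(j)$ therefore increase by at least $\min(u,1-u)\theta/2$ from each score of $i$ to his next, and they are at least this far from $0$ and $1$. Since $\kappa_i(j)=O(\tau\theta)$, the costs lie in $[0,1]$ and are strictly increasing. The whole construction takes polynomial time.

\subsubsection{Every equilibrium is close to the reference profile}

Fix an $\epsilon$-Nash equilibrium $x$. Write $\xi_i=x_i-x_i^*$, $\Delta_i=F_i-F_i^*$ and $\bar\Delta_i=\bar F_i-\bar F_i^*$, and define
\[
E=\sum_{i,j}x_i^*(j)\rho_i(j),\qquad
D=\max_{i\in\{1,2\},\ 0\le j\le n}|\Delta_i(j)|,\qquad
Y=\sigma Z+\sum_{k=0}^mx_3(g_k).
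\]
Regrets are nonnegative, so $\rho_i(j)\le E/x_i^*(j)$ whenever $x_i^*(j)>0$. Also $|\Delta_3(j)|\le Y$ for $j\ge0$.

\begin{lemma}\label{lem:energy}
$E=O(\epsilon+\tau DY+\sigma D^2+\sigma Y)$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$ consider the profile $x^*+t\xi$. By~\eqref{eq:int}, the expected prize of player $i$ at score $j$ in this profile is $W_i^*(j)+tL_i(j)+t^2\eta B_i(j)$. Here $L_i(j)$ does not depend on $t$, and
\[
B_i(j)=\int_0^1\ \prod_{l\ne i}\big((1-s)\Delta_l(j-1)+s\Delta_l(j)\big)\,ds .
\]
By~\eqref{eq:const}, the polynomial $\sum_{i,j}(x_i^*+t\xi_i)(W_i^*+tL_i+t^2\eta B_i)$ is constant in $t$. Its coefficients of $t^2$ and $t^3$ vanish, and adding them gives
\[
\sum_{i,j}\xi_i\,(L_i+\eta B_i)=-\eta\sum_{i,j}x_i^*B_i .
\]
In the profile $x$ we have $U_i=L_i+\eta B_i-\kappa_i$. Moreover $\sum_jx_i\rho_i\le\epsilon$ and $\sum_j\xi_i=0$ for each $i$. Hence
\[
E\le3\epsilon-\sum_{i,j}\xi_i\rho_i=3\epsilon+\sum_{i,j}\xi_iU_i
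=3\epsilon-\eta\sum_{i,j}x_i^*B_i-\sum_j\xi_3\kappa_3 .
\]

Player 2 has no low scores, so $\Delta_2(j)=0$ for $j\le0$, and $B_1,B_3$ vanish at the low scores. Player 3 has no high scores, so $\Delta_3(j)=0$ for $j\ge n$, and $B_1,B_2$ vanish at the high scores. Only the middle scores remain. There $|B_1|,|B_2|\le DY$ and $|B_3|\le D^2$. The reference probability of these scores is $O(\tau)$ for players 1 and 2, and $\sigma Z$ for player 3. Finally, $\sum_j|\xi_3\kappa_3|=O(\sigma Y)$.
\end{proof}

For $i\in\{1,2\}$, let $\alpha_i=v_{i'}/(1-u)$.

\begin{lemma}\label{lem:close}
We have $E=O(\sigma^2)$, $Y=O(\sigma)$, $D=O(\theta)$ and $\Delta_1(0),\Delta_3(0)=O(\sigma^2)$. Moreover, for $i\in\{1,2\}$ and $0\le j\le n$,
\[
\Delta_i(j)=\big(1-(-1)^j\big)\alpha_i+O(\sigma).
\]
\end{lemma}

\begin{proof}
Since $F_2=0$ at the low scores and $F_3=1$ at the high scores, \eqref{eq:mid} gives
\begin{gather*}
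U_1(0)-U_1(-1)=\tfrac u2\Delta_3(0),\qquad U_3(0)-U_3(-1)=\tfrac u2\Delta_1(0),\\
U_{i'}(n+2)-U_{i'}(n+1)=-\tfrac{1-u}2\Delta_i(n)\qquad(i=1,2).
\end{gather*}
All regrets at low and high scores are at most $5E$. Therefore
\begin{equation}\label{eq:ends}
\Delta_1(0),\ \Delta_3(0),\ \Delta_1(n),\ \Delta_2(n)=O(E),\qquad\Delta_2(0)=0.
\end{equation}
The functions $F_1,F_2$ are monotone, and $F_1^*,F_2^*$ vary by $O(\tau)$ between $0$ and $n$. So $D=O(\tau+E)$. Also $Y=2\sigma Z-\Delta_3(0)=O(\sigma+E)$.

We apply Lemma~\ref{lem:energy} twice. The trivial bounds $D\le1$ and $Y\le2$ give $E=O(\tau)$, and so $D=O(\tau)$. Substituting this and $Y=O(\sigma+E)$ gives $E=O(\sigma^2+\tau\sigma D)+O(\tau^2)E$. As $\tau$ is small, we conclude that
\begin{equation}\label{eq:E}
E=O(\sigma^2+\tau\sigma D).
\end{equation}
In particular $E=O(\sigma)$ and $Y=O(\sigma)$.

Now let $j$ be a middle score and $i\in\{1,2\}$. Both $\bar F_3(j)$ and $\bar F_3^*(j)$ are $1-O(\sigma)$, and both $x_3(j)$ and $x_3^*(j)$ are $O(\sigma)$. Since $h(p,1)=u+(1-u)p$, equation~\eqref{eq:mid} gives $U_{i'}(j)=(1-u)\bar\Delta_i(j)+O(\sigma)$. By~\eqref{eq:E}, $\rho_{i'}(j)\le E/\theta=O(\sigma+\tau^2D)$. Hence
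\[
\Delta_i(j-1)+\Delta_i(j)=2\alpha_i+O(\sigma+\tau^2D).
\]
Starting from $\Delta_i(0)=O(\sigma)$ and solving this recurrence, we get
\begin{equation}\label{eq:alt}
\Delta_i(j)=\big(1-(-1)^j\big)\alpha_i+O(\sigma+\tau^2D)\qquad(0\le j\le n).
\end{equation}
Up to the same error, $x_i(1)=2\theta+2\alpha_i$ and $x_i(2)=2\theta-2\alpha_i$. Both probabilities are nonnegative, so $|\alpha_i|\le\theta+O(\sigma+\tau^2D)$. Then \eqref{eq:alt} gives $D=O(\theta)+O(\tau^2)D$, and so $D=O(\theta)$. The remaining claims follow from \eqref{eq:ends}, \eqref{eq:E} and~\eqref{eq:alt}.
\end{proof}

Players 1 and 2 give reference probability at least $\tau^3$ to every score $j\ge3$. Since $E=O(\tau^{12})$,
\begin{equation}\label{eq:tight}
\rho_i(j)=O(\tau^9)\qquad(i\in\{1,2\},\ 3\le j\le n+2).
\end{equation}
By Lemma~\ref{lem:close}, $x_i(1)+x_i(2)=4\theta+O(\sigma)>0$. So we can define a point $\lambda\in[-1,1]^2$ by
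\[
\lambda_i=\sgn(\eta)\,\frac{x_i(2)-x_i(1)}{x_i(2)+x_i(1)}\qquad(i=1,2),
\]
and the same lemma shows that
\begin{equation}\label{eq:alpha}
\alpha_i=-\sgn(\eta)\,\theta\lambda_i+O(\sigma).
\end{equation}

\subsubsection{Every equilibrium runs the program}

\begin{lemma}\label{lem:run}
There is a run at $\lambda$ such that $x_3(g_k)/\sigma=z_k+O(\tau)$ for $0\le k\le m$, and $\sum_kz_k=Z+O(\tau)$.
\end{lemma}

\begin{proof}
Fix a gate $g_k$, and evaluate all functions of the score at $g_k$. By construction,
\begin{equation}\label{eq:ref}
\bar F_2^*=\frac{\tau K}{|\eta|}\sum_{l\le k}a_{l,1}+O(\tau^2),\qquad
\bar F_1^*=\frac12+\frac{\tau K}{|\eta|}\sum_{l\le k}a_{l,2}+O(\tau^2),\qquad
\bar F_3^*=1-O(\sigma).
\end{equation}
For $i\in\{1,2\}$ we have $x_i^*=O(\tau^2)$ and $\xi_i,\bar\Delta_i=O(\theta)$. For player 3 we have $x_3,x_3^*,\bar\Delta_3=O(\sigma)$. So for each player, the last term of~\eqref{eq:mid} differs from its reference value by $O(\tau^2\theta)=O(\tau\sigma)$. To the first term we apply the identity
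\[
h(p,q)-h(p^*,q^*)=(u+\eta q^*)(p-p^*)+(u+\eta p^*)(q-q^*)+\eta(p-p^*)(q-q^*).
\]
Using $u+\eta=1-u$ and $u+\eta/2=\frac12$, we obtain
\begin{align*}
U_1&=(1-u)\bar\Delta_2+u\bar\Delta_3+O(\tau\sigma),\\
U_2&=(1-u)\bar\Delta_1+\tfrac12\bar\Delta_3+O(\tau\sigma),\\
U_3+\kappa_3&=(u+\eta\bar F_2^*)\bar\Delta_1+(u+\eta\bar F_1^*)\bar\Delta_2+O(\tau\sigma).
\end{align*}
By~\eqref{eq:tight}, the first two lines give
\[
\bar\Delta_2=\alpha_2-K\bar\Delta_3+O(\tau\sigma),\qquad
\bar\Delta_1=\alpha_1-\frac{\bar\Delta_3}{2(1-u)}+O(\tau\sigma).
\]
We substitute these in the third line, and then use \eqref{eq:ref}, \eqref{eq:alpha} and $\tau\theta=\sigma$:
\begin{align*}
U_3+\kappa_3&=u\alpha_1+\tfrac12\alpha_2+\eta\big(\bar F_2^*\alpha_1+(\bar F_1^*-\tfrac12)\alpha_2\big)-K\bar\Delta_3+O(\tau\sigma)\\
&=u\alpha_1+\tfrac12\alpha_2-K\sigma\sum_{l\le k}(a_{l,1}\lambda_1+a_{l,2}\lambda_2)-K\bar\Delta_3+O(\tau\sigma).
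\end{align*}

Put $\hat z_k=x_3(g_k)/\sigma$. Then
\[
\bar\Delta_3(g_k)=\Delta_3(0)-\sigma Z+\sigma\Big(\sum_{l<k}\hat z_l+\tfrac12\hat z_k\Big)+\tfrac12\sigma Z\,[k=0].
\]
The offset $\kappa_3(g_0)$ cancels the last term, and the other offsets supply the constants $e_l$. Consequently
\[
\frac{\rho_3(g_k)}{K\sigma}=\hat y_k+\tfrac12\hat z_k+O(\tau),\qquad\text{where}\quad
\hat y_k=y_0+\sum_{l\le k}\ell_l(\lambda)+\sum_{l<k}\hat z_l
\]
and the number $y_0=\big(v_3-u\alpha_1-\frac12\alpha_2+K\Delta_3(0)\big)/(K\sigma)-Z$ does not depend on $k$.

If $\hat z_k>0$, then $0\le\rho_3(g_k)\le\epsilon$. So $\hat z_k=-2\hat y_k+O(\tau)$, and $\hat y_k\le O(\tau)$. If $\hat z_k=0$, then $\rho_3(g_k)\ge0$ gives $\hat y_k\ge-O(\tau)$. In both cases $\hat z_k=|\hat y_k|-\hat y_k+O(\tau)$. For $k<m$ it follows that
\[
\hat y_{k+1}=\hat y_k+\hat z_k+\ell_{k+1}(\lambda)=|\hat y_k|+\ell_{k+1}(\lambda)+O(\tau).
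\]
Take the run at $\lambda$ that starts from $y_0=\hat y_0$. The absolute value is $1$-Lipschitz, so the errors add up over the $m\le C$ steps. Thus $\hat y_k=y_k+O(\tau)$ and $\hat z_k=z_k+O(\tau)$. Finally, $\sum_k\hat z_k=Z-\Delta_3(0)/\sigma=Z+O(\sigma)$.
\end{proof}

\begin{lemma}\label{lem:stat}
The point $\lambda$ is stationary.
\end{lemma}

\begin{proof}
The run of Lemma~\ref{lem:run} meets the budget. Let $f$ be its output, and fix $i\in\{1,2\}$. We compute the alternating sum $A=\sum_{j=1}^{n+2}(-1)^jU_i(j)$ in two ways.

First, $U_i=v_i-\rho_i$, and $v_i$ cancels because $n+2$ is even. By~\eqref{eq:tight},
\[
A=\rho_i(1)-\rho_i(2)+O(\tau^9).
\]

Second, $U_i=W_i-W_i^*$, and we use~\eqref{eq:trap}. The terms in $H_i$ telescope to $\frac12(H_i(n+2)-H_i(0))$. We have $H_i(n+2)=H_i^*(n+2)=1$, and $H_i(0)=H_i^*(0)+O(\sigma^2)$ by Lemma~\ref{lem:close}. Hence
\[
A=-\frac\eta6\sum_{k=0}^m(-1)^{g_k}\big(x_{i'}(g_k)x_3(g_k)-x_{i'}^*(g_k)x_3^*(g_k)\big)+O(\sigma^2).
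\]
The starred product is nonzero only for $k=0$, where it is $O(\tau^3\sigma)=O(\tau^9)$. Also $x_{i'}(g_k)=\tau^2|w_{k,i}|+O(\tau^3)$, and $x_3(g_k)=\sigma(z_k+O(\tau))=O(\sigma)$. With~\eqref{eq:parity}, the two expressions for $A$ give
\[
\rho_i(1)-\rho_i(2)=\frac\eta6\,\tau^8\big(f_i+O(\tau)\big).
\]

Suppose that $|f_i|>\frac1{10}$. The right-hand side then has the sign of $\eta f_i$, and it exceeds $\epsilon$ in absolute value. If $\eta f_i>0$ then $\rho_i(1)>\epsilon$, so $x_i(1)=0$ and $\lambda_i=\sgn(\eta)$. If $\eta f_i<0$ then $\rho_i(2)>\epsilon$, so $x_i(2)=0$ and $\lambda_i=-\sgn(\eta)$. In both cases $\lambda_i=\sgn(f_i)$, as required.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:three} and~\ref{thm:main}]
From any $\epsilon$-Nash equilibrium of the contest we can compute $\lambda$ in polynomial time. It is stationary by Lemma~\ref{lem:stat}, so it yields a solution of \EOL{} by Proposition~\ref{prop:fold}. This proves Theorem~\ref{thm:three}. Theorem~\ref{thm:main} follows from Section~\ref{sec:pre}, Theorem~\ref{thm:linear}, and membership in PPAD.
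\end{proof}

\subsection{Two consequences}

For continuous contests with identical prizes, equilibrium payoffs are given by a simple formula~\cite{S09}. In our setting the payoffs already contain the whole difficulty.

\begin{corollary}
For the prizes of Theorem~\ref{thm:three}, it is PPAD-hard to find two numbers that are within $\epsilon$ of the payoffs of players 1 and 2 in some $\epsilon$-Nash equilibrium.
\end{corollary}

\begin{proof}
Such numbers are within $2\epsilon$ of $v_1$ and $v_2$. By~\eqref{eq:alpha} they determine $\lambda$ to within $O(\tau)$. Since $N\le C$, they determine $p(\lambda)$ to within $1$. This leaves constantly many squares to inspect.
\end{proof}

A single prize is enough if the players do not know which of their rivals will turn up.

\begin{corollary}\label{cor:single}
Fix a rational $q\in(0,1)$. Consider three-player contests with one prize in which each player, independently and unobserved, is absent with probability $q$. Absent players pay nothing and win nothing. Finding an $\epsilon$-Nash equilibrium, with $\epsilon$ given in binary, is PPAD-complete.
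\end{corollary}

\begin{proof}
Let the prize be $1$, and imagine that absent players also draw a score. A player who is present and ranked $k$-th wins exactly when the $k-1$ players above him are absent. So the payoffs, conditional on being present, are those of a contest with prizes $(1,q,q^2)$. These prizes are strictly decreasing and not linear, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusions and further work}

Among strictly decreasing prize sequences, only the linear ones allow equilibria to be computed to high precision in polynomial time, unless all of PPAD is tractable. The hard instances need only three players who have a choice to make. An accuracy finer than every inverse polynomial is unavoidable in such a result, because of the FPTAS of~\cite{GGKV}.

Our classification does not cover all sequences with repeated values. The proof works whenever two consecutive gaps between prizes are positive and different. It does not apply to three players with prizes $(1,0,0)$ or $(1,1,0)$, because it needs players 1 and 3 to compete for second place at the low scores, and players 1 and 2 to compete for first place at the high scores. We leave these cases open.

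The reduction also relies on ties. We do not know whether a fixed number of players suffices for hardness when ties are impossible, or when scores are continuous. Nor do we know whether the exact three-player problem is complete for the class FIXP of~\cite{EY}.

\end{document}
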